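\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A Short Proof of a Lower Bound on the \\ List Color Function Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The list color function $P_\ell(G,m)$ is the least number of proper colorings that a graph $G$ can have when every vertex is given a list of $m$ colors. It coincides with the chromatic polynomial $P(G,m)$ for all large $m$, and the point from which it does so is the \emph{list color function threshold} $\tau(G)$. Kaul, Kumar, Mudrock, Rewers, Shin, and To answered a question of Thomassen by showing that $\tau(K_{2,l})$ exceeds the list chromatic number of $K_{2,l}$ by at least a positive constant times $\sqrt{l}$ when $l \geq 16$. We prove their theorem, with the same explicit bound, by one short count that treats all $l$ at once and uses no induction.
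\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple, and undefined terms may be found in West~\cite{W01}. We let $\N$ denote the set of positive integers and put $[m]=\{1,\ldots,m\}$. The complete bipartite graph whose parts have $2$ and $l$ vertices is $K_{2,l}$.

\subsection{List Coloring and Counting List Colorings}\label{basic}

A coloring of the vertices of a graph $G$ is \emph{proper} if the two ends of each edge get different colors. Birkhoff's \emph{chromatic polynomial} $P(G,m)$ counts the proper colorings of $G$ with colors from $[m]$ (see~\cite{B12}), and the \emph{chromatic number} $\chi(G)$ is the least $m \in \N$ for which this count is positive.

In list coloring, which goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}, each vertex has its own supply of colors. An \emph{$m$-assignment} $L$ for $G$ gives each vertex $v$ a set $L(v)$ of $m$ colors, and $P(G,L)$ counts the proper colorings in which every $v$ is colored from $L(v)$. Kostochka and Sidorenko~\cite{AS90} introduced the \emph{list color function} $P_\ell(G,m)$, the minimum of $P(G,L)$ over all $m$-assignments $L$. The least $m \in \N$ with $P_\ell(G,m)>0$ is the \emph{list chromatic number} $\chi_\ell(G)$. Taking all lists equal shows that $P_\ell(G,m)\leq P(G,m)$, and Donner~\cite{D92} proved that equality holds once $m$ is large enough.

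\subsection{The List Color Function Threshold}

The \emph{list color function threshold} $\tau(G)$ is the least integer $t \geq \chi(G)$ such that $P_\ell(G,m)=P(G,m)$ for every $m\geq t$. Thomassen~\cite{T09} bounded it by $|V(G)|^{10}+1$. Wang, Qian, and Yan~\cite{WQ17}, and later Dong and Zhang~\cite{DZ23}, gave bounds linear in $|E(G)|$, and Zhang and Dong~\cite{ZD26b} recently gave one linear in the maximum degree. From below we have $\tau(G)\geq\chi_\ell(G)$, which suggests the following question.

\begin{ques}[Thomassen~\cite{T09}]\label{ques: universal}
Is $\tau(G)-\chi_\ell(G)$ bounded above by a constant that does not depend on $G$?
\end{ques}

The next theorem shows that it is not. Our purpose is to give it a short proof.

\begin{thm}[Kaul, Kumar, Mudrock, Rewers, Shin, and To~\cite{KK24}]\label{thm: K2l}
If $l\geq 16$ and $q=\lfloor l/4\rfloor$, then
$$\tau(K_{2,l})>\left\lfloor\left(\frac{q}{\ln(16/7)}\right)^{1/2}+1\right\rfloor.$$
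Moreover, there is an absolute constant $C>0$ such that $\tau(K_{2,l})-\chi_\ell(K_{2,l})=\tau(K_{2,l})-3\geq C\sqrt{l}$ for all $l \geq 16$.
\end{thm}

The proof in~\cite{KK24} starts from an exact formula for the number of colorings of $K_{n,n^nt}$ from certain lists, and uses it to handle $l$ divisible by $4$. The other values of $l$ are reached by an induction that adds one vertex at a time while keeping four types of lists balanced. A calculus argument then verifies the numerical hypotheses of both steps. The sequel~\cite{KK23} records a separate exact count for each residue of $l$ modulo $4$.

We keep the lists of~\cite{KK24} on $4q$ vertices of the large part, but we aim for the stronger inequality $P_\ell(K_{2,l},m)<m(m-1)^l$. Its right side is multiplied by exactly $m-1$ when a vertex is added, and a new vertex that copies the list of a neighbor multiplies the number of colorings by at most $m-1$. So the leftover vertices cost nothing, and the balanced lists and the induction are no longer needed. A crude upper bound also replaces the exact formula and the calculus.

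Two other papers contain related ideas. Allred and Mudrock~\cite{AM25} copy a neighbor's list in order to deal with vertices of degree one. Zhang and Dong~\cite{ZD26a}, in answering a question of Kirov and Naimi~\cite{KN16}, place the lists of~\cite{KK24} on a graph containing $K_{2,4t}$. Like us, they count four vertices at a time and compare with the ordinary colorings that are constant on the part of size two. Their estimate concerns that larger graph and asks for $t$ of order $m^2\ln m$, whereas Theorem~\ref{thm: K2l} allows only order $m^2$. Our proof relies on no result from any of these papers.

\section{Proof of Theorem~\ref{thm: K2l}}\label{main}

Throughout this section $G=K_{2,l}$ has parts $\{x_1,x_2\}$ and $\{y_1,\ldots,y_l\}$. Counting only the colorings in which $x_1$ and $x_2$ agree gives
\begin{equation}\label{eq: ordinary}
P(G,m)\geq m(m-1)^l.
\end{equation}
The lists below trade two of the $m$ ways for $x_1$ and $x_2$ to agree for four pairs of colors, each of which extends to fewer than half as many colorings. All other pairs of distinct colors contribute very little.

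\begin{lem}\label{lem: count}
Let $m,q,l\in\N$ satisfy $m\geq 3$, $q\geq (m-1)^2\ln(16/7)$, and $l\geq 4q$. Then $P_\ell(G,m)<m(m-1)^l$.
\end{lem}

\begin{proof}
Put $k=m-1$, and let $S$ be a set of $m-2$ colors disjoint from $[4]$. Let $L(x_1)=S\cup\{1,2\}$ and $L(x_2)=S\cup\{3,4\}$. Split $y_1,\ldots,y_{4q}$ into $q$ blocks of four vertices, and give the vertices of each block the lists
$$S\cup\{1,3\},\qquad S\cup\{1,4\},\qquad S\cup\{2,3\},\qquad S\cup\{2,4\}.$$
Give each of the $l-4q$ leftover vertices the list $L(x_1)$.

Color $x_1$ with $a \in L(x_1)$ and $x_2$ with $b \in L(x_2)$. Each leftover vertex has $a$ in its list, so it has at most $k$ available colors. The number $w$ of ways to color one block is as follows.
\begin{itemize}
\item For the $m-2$ pairs with $a=b$, we have $w=k^4$.
\item For the $4$ pairs with $a,b\notin S$, the lists of a block lose $2$, $1$, $1$, and $0$ colors in some order. So $w=(k-1)k^2(k+1)=k^4(1-1/k^2)$.
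\item For the other $(m-2)(m+1)$ pairs, one of the distinct colors $a,b$ lies in all four lists and the other lies in at least two. So $w\leq (k-1)^2k^2=k^4(1-1/k)^2$.
\end{itemize}
The pair $(a,b)$ extends to at most $w^qk^{l-4q}$ proper colorings of $G$. Summing over all pairs,
\begin{equation}\label{eq: count}
\frac{P(G,L)}{k^l}\leq (m-2)+4\left(1-\frac{1}{k^2}\right)^{q}+(m-2)(m+1)\left(1-\frac{1}{k}\right)^{2q}.
\end{equation}
By hypothesis $e^{-q/k^2}\leq 7/16<1/2$. Since $1-x\leq e^{-x}$, it follows that
$$\left(1-\frac{1}{k^2}\right)^{q}\leq\frac{7}{16}
\qquad\text{and}\qquad
\left(1-\frac{1}{k}\right)^{2q}\leq\left(e^{-q/k^2}\right)^{2k}<4^{-k}.$$
Also $(m-2)(m+1)\leq (2(m-2))^2\leq (2^{m-2})^2=4^{k-1}$, as $m\geq 3$. Hence the right side of~\eqref{eq: count} is less than $(m-2)+7/4+1/4=m$.
\end{proof}

It remains only to choose $m$.

\begin{proof}[Proof of Theorem~\ref{thm: K2l}]
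Let $m=\lfloor (q/\ln(16/7))^{1/2}+1\rfloor$. Then $q\geq (m-1)^2\ln(16/7)$, and $m\geq 3$ because $q\geq 4$ and $\ln(16/7)<1$. Lemma~\ref{lem: count} and~\eqref{eq: ordinary} give $P_\ell(G,m)<P(G,m)$, so $\tau(G)>m$.

For the second assertion, recall why $\chi_\ell(G)=3$. Lists of size $3$ suffice if we color $x_1$ and $x_2$ first, while the lists above with $S=\emptyset$ have size $2$ and admit no proper coloring. Finally, $m>\sqrt{q}$ and $l\leq 4q+3<5q$, so
$$\tau(G)-3\geq m-2\geq\frac{m}{3}>\frac{1}{3}\sqrt{\frac{l}{5}}>\frac{\sqrt{l}}{7}.$$
Thus we may take $C=1/7$.
\end{proof}

\end{document}
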